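\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\pw}{\mathsf{p}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
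\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}

\title{Homomorphisms from Specht Modules, $p$-Cores\\ and the Duflo--Serganova Theorem modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a modular form of the theorem of Duflo and Serganova on associated varieties, valid for every prime $p$. Let $M$ be the reduction modulo $p$ of any admissible lattice in a finite-dimensional simple module or Kac module for $\gl(m|n)$. Then the largest rank of an odd square-zero matrix with nonzero homology on $M$ is the atypicality modulo $p$ of the highest weight. The homomorphisms from a Specht module $S^\lambda_\Z$ to the signed Young permutation modules form such a lattice, and for it the rank is the largest $k$ such that the $p$-core of $\lambda$ lies in the $(m-k|n-k)$-hook. We find the whole variety for the sublattice spanned by the homomorphisms of Lim and Tan, and for the Weyl and induced supermodules of $\mathrm{GL}(m|n)$. It follows that the Schur--de Rham complex of $\lambda$ on an $m$-dimensional space has nonzero cohomology exactly when the $p$-core of $\lambda$ is empty and its Durfee size is at most $m$.
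\end{abstract}

\section{Introduction}

In characteristic zero, the homomorphisms from a Specht module $S^\lambda$ to the signed Young permutation modules $M(\alpha|\beta)$ are well understood. As $\alpha$ and $\beta$ run over the compositions with $m$ and $n$ parts, these spaces are the weight spaces of a simple module for the Lie superalgebra $\gl(m|n)$, which is nonzero exactly when $\lambda$ lies in the $(m|n)$-hook \cite{BR,Sergeev}. Lim and Tan \cite{LT} constructed such homomorphisms over $\Z$, and showed by examples that their reductions modulo $p$ behave irregularly. They may become dependent, and they need not span. It is then natural to ask which features of the reduction are independent of the integral form, and how they can be read from $\lambda$.

A basic invariant of a $\gl(m|n)$-module $M$ is its associated variety, the set of odd matrices $Y$ with $Y^2=0$ that have nonzero homology on $M$. Duflo and Serganova \cite{DS} proved that, for a finite-dimensional simple module in characteristic zero, it consists of the matrices whose rank is at most the atypicality; see \cite{GHSS} for the theory that has grown from this. In odd characteristic, Drupieski and Kujawa \cite{DK1,DK2} identified the same variety with the cohomological support variety, and Zubkov \cite{Z} studied the symmetries of the homology functor. One case appeared earlier in a different language. Cha{\l}upnik \cite{C} attached a Schur--de Rham complex to each partition, and showed that it is acyclic if the $p$-core is non-empty. He computed its cohomology when the $p$-core is empty and the $p$-quotient has a single non-empty component.

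In this paper, we show that the Duflo--Serganova formula for the rank survives reduction modulo every prime $p$ and for every lattice, once atypicality is computed modulo $p$ (Theorem~\ref{T:rank}). For homomorphisms from $S^\lambda$, the answer is a modular hook theorem: rank $k$ occurs if and only if the $p$-core of $\lambda$ lies in the $(m-k|n-k)$-hook. The variety itself does depend on the lattice. We determine it for the lattice of Lim and Tan and for the standard lattices in Kac modules (Theorem~\ref{T:variety}). This gives the converse of Cha{\l}upnik's acyclicity theorem for all partitions, with the sharp bound on the dimension (Corollary~\ref{C:deRham}).

The upper bound for the rank adapts the central character argument of \cite{DS}. The lower bound needs a different idea, since the new homology is torsion and is not seen by restricting supercharacters. We show that it is seen by their mixed first derivatives, taken at weights divisible by $p$. Derivatives of generic dimensions play a comparable part in the work of Nakano, Parshall and Vella \cite{NPV} on reductive groups.

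We do not determine the dimension of $\Hom_{\F\sym{d}}(S^\lambda_\F,M_\F(\alpha|\beta))$, which is the problem left open in~\cite{LT}. Nor do we treat simple modules in characteristic $p$ that fail to lift to characteristic zero.

Section~\ref{S:prelim} fixes notation and collects the results that we quote. Section~\ref{S:bounds} proves the two bounds on the rank. Section~\ref{S:varieties} contains the main results, with consequences and examples.

\section{Preliminaries}\label{S:prelim}

We fix an algebraically closed field $\F$ of characteristic $p>0$ and integers $m,n\ge0$. The case $p=2$ is allowed. We put $c=n-m$ and $[k]=\{1,\dots,k\}$.

\subsection{Partitions, hooks and cores}

The \emph{beads} of a partition $\lambda$ are the integers $\lambda_i-i$ for $i\geq1$. The other integers are its \emph{gaps}; they are the numbers $j-1-\lambda'_j$ for $j\ge1$. Removing a rim hook of size $h$ moves a bead $x$ to a gap $x-h$. We write $\kappa(\lambda)$ for the $p$-core of $\lambda$. The \emph{Durfee size} of $\lambda$ is the number of $i$ with $\lambda_i\ge i$.

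The $(m|n)$-\emph{hook} is the set $\Hk(m|n)=\{\lambda:\lambda_{m+1}\le n\}$. Let $N(\lambda)$ be the number of beads of $\lambda$ that are at least $c$. For $0\le k\le\min(m,n)$,
\begin{equation}\label{E:hook}
\lambda\in\Hk(m-k|n-k)\iff N(\lambda)\le m-k .
\end{equation}
For $t\in\Z/p\Z$, let $P_t$ count the beads $x\ge c$ of residue $t$, and let $G_t$ count the gaps $y<c$ of residue $t$. Removing a rim hook of size $p$ does not change $P_t-G_t$, and a $p$-core has $P_tG_t=0$. Hence
\begin{equation}\label{E:core}
N(\kappa(\lambda))=\sum_t\max(P_t-G_t,0),\qquad N(\lambda)-N(\kappa(\lambda))=\sum_t\min(P_t,G_t).
\end{equation}

\subsection{Weights and lattices}

Let $V=V_0\oplus V_1$ be a free $\Z$-module with even basis vectors $v_1,\dots,v_m$ and odd basis vectors $v_{m+1},\dots,v_{m+n}$. We also write $V$ for its extensions of scalars. Let $\g=\gl(V)$, with matrix units $e_{ij}$, and put $\g_1=\Hom(V_1,V_0)$ and $\g_{-1}=\Hom(V_0,V_1)$. For $i\le\min(m,n)$ let
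\[
E_i=e_{i,m+i}\in\g_1,\qquad F_i=e_{m+i,i}\in\g_{-1}.
\]

A \emph{weight} is a pair $\nu=(\alpha|\beta)\in\Z^m\times\Z^n$. It is \emph{dominant} if $\alpha$ and $\beta$ are weakly decreasing. Set
\[
a_i=\alpha_i-i,\qquad b_j=j-1-m-\beta_j,\qquad f_\nu(t)=|\{i:a_i\equiv t\}|-|\{j:b_j\equiv t\}|\quad(t\in\Z/p\Z).
\]
For dominant $\nu$, the $a_i$ are distinct and so are the $b_j$. The \emph{atypicality} $\at_0(\nu)$ is the number of pairs with $a_i=b_j$. The \emph{$p$-atypicality} $\at_p(\nu)$ is the largest number of disjoint pairs with $a_i\equiv b_j\pmod p$, so that
\begin{equation}\label{E:atp}
\at_p(\nu)=m-\sum_t\max(f_\nu(t),0).
\end{equation}

All modules are finite-dimensional and graded by weights. The weight space $M_{(\alpha|\beta)}$ has the parity of $|\beta|=\sum_j\beta_j$. The \emph{supercharacter} of $M$ is
\[
\chi_M=\sum_{(\alpha|\beta)}(-1)^{|\beta|}\dim M_{(\alpha|\beta)}\,x^\alpha y^\beta .
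\]
For dominant $\nu$, let $L_{\rm ev}(\nu)$ be the simple $\gl_m\oplus\gl_n$-module over $\Q$ with highest weight $\nu$. The \emph{Kac module} $K(\nu)=\Lambda(\g_{-1})\otimes L_{\rm ev}(\nu)$ is induced from it, with $\g_1$ acting trivially on $L_{\rm ev}(\nu)$. It has a unique simple quotient $L(\nu)$, and $K(\nu)=L(\nu)$ when $\at_0(\nu)=0$ \cite{K}.

A lattice in a $\g$-module over $\Q$ is \emph{admissible} if it is graded by weights, is stable under all $e_{ij}$, and is stable under the divided powers of the even $e_{ij}$ with $i\ne j$. Its tensor product with $\F$ is called a \emph{reduction} of the module. On a reduction, the group $\mathrm{GL}_m(\F)\times\mathrm{GL}_n(\F)$ acts compatibly with $\g$, and the square of an odd matrix acts as the square of its action.

\subsection{Signed permutation modules}

The symmetric group $\sym{d}$ acts on $V^{\otimes d}$ by place permutations, with the usual sign rule. The weight space of weight $(\alpha|\beta)$ is the signed Young permutation module $M_\Z(\alpha|\beta)$, where zero parts are ignored. For a partition $\lambda$ of $d$, put
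\[
H^\lambda_\Z=\Hom_{\Z\sym{d}}\big(S^\lambda_\Z,V^{\otimes d}\big)=\bigoplus_{(\alpha|\beta)}\Hom_{\Z\sym{d}}\big(S^\lambda_\Z,M_\Z(\alpha|\beta)\big).
\]
This is an admissible lattice in $L^\lambda=\Q\otimes H^\lambda_\Z$. We use the following facts from \cite{BR,Sergeev}.
\begin{itemize}
\item The module $L^\lambda$ is simple if $\lambda\in\Hk(m|n)$, and is zero otherwise. If moreover $\lambda_m\ge n$, its highest weight is $(\lambda_1,\dots,\lambda_m|\lambda'_1-m,\dots,\lambda'_n-m)$.
\item Its supercharacter $s_\lambda(x/y)$ is obtained from the Schur function $s_\lambda$ by sending each power sum $\pw_h$ to $\sum_ix_i^h-\sum_jy_j^h$.
\item The polynomials $s_\lambda(x/y)$ with $\lambda\in\Hk(m|n)$ are linearly independent.
\end{itemize}

Fix a $\lambda$-tableau with row group $R$, column group $C$ and polytabloid $e$, and put $A=\sum_{\sigma\in C}\sgn(\sigma)\sigma$. Let $v$ be a basis tensor of $V^{\otimes d}$ in which no odd basis vector is repeated within a row, and let $\langle v\rangle$ be the sum of the distinct elements of $Rv$. The homomorphisms of \cite[Theorem~3.3]{LT} are those given by $e\mapsto A\langle v\rangle$. Let $W^\lambda_\Z=W^\lambda_\Z(m|n)\subseteq H^\lambda_\Z$ be their $\Z$-span, and put $W^\lambda_\F=\F\otimes W^\lambda_\Z$.

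\begin{Lemma}\label{L:Weyl}
The group $W^\lambda_\Z$ is an admissible lattice in $L^\lambda$. For $J\subseteq[\min(m,n)]$, write $W^\lambda_\F=W'\oplus W''$, where $W'$ is the sum of the weight spaces with $\alpha_i=\beta_i=0$ for all $i\in J$, and $W''$ is the sum of the others. Then $W'\cong W^\lambda_\F(m-|J|\,|\,n-|J|)$, and $\sum_{i\in J}F_i$ has no homology on $W''$.
\end{Lemma}

\begin{proof}
The vectors $\langle v\rangle$ span $(V^{\otimes d})^R$, so evaluation at $e$ identifies $W^\lambda_\Z$ with $A(V^{\otimes d})^R$. This is stable under the operators in the definition of admissibility, and it has full rank by \cite[Corollary~4.12]{LT}. The description of $W'$ is immediate.

Put $\Gamma^hV=\bigoplus_iD^iV_0\otimes\Lambda^{h-i}V_1$ and $\Lambda^hV=\bigoplus_i\Lambda^iV_0\otimes S^{h-i}V_1$, where $D$ denotes divided powers. Then $(V^{\otimes d})^R=\bigotimes_i\Gamma^{\lambda_i}V$. The operator $A$ factors through the quotient $\bigotimes_j\Lambda^{\lambda'_j}V$ of $V^{\otimes d}$, and is injective on that quotient. Hence $W^\lambda_\Z$ is the image of the natural map
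\[
\bigotimes_i\Gamma^{\lambda_i}V\longrightarrow\bigotimes_j\Lambda^{\lambda'_j}V .
\]
With the differential given by a map $\varphi\colon V_0\to V_1$, this image is, up to a shift, the Schur complex of $\varphi$ defined by Akin, Buchsbaum and Weyman. They prove that if $\varphi=\varphi_1\oplus\varphi_2$ with $\varphi_1$ an isomorphism, then the Schur complexes of $\varphi$ and $\varphi_2$ are homotopy equivalent \cite[Section~V.1]{ABW}. Take $\varphi=\sum_{i\in J}F_i$ and $\varphi_2=0$. The homology on $W^\lambda_\F$ then has dimension $\dim W'$. As $\varphi$ is zero on $W'$, there is no homology on $W''$.
\end{proof}

\subsection{Associated varieties}

Let $M$ be a reduction. An odd matrix $Y=Y_++Y_-$, with $Y_\pm\in\g_{\pm1}$ and $Y^2=0$, makes $M$ into a complex, with homology $H(M,Y)=\ker Y/\operatorname{im}Y$. We say that $Y$ is \emph{exact} on $M$ if this is zero. The \emph{associated variety} is
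\[
\X(M)=\{Y\in\g_1\oplus\g_{-1}: Y^2=0,\ H(M,Y)\ne0\}.
\]
The \emph{type} of $Y$ is $(r,s)=(\rk Y_+,\rk Y_-)$, and its rank is $k=r+s$. Every such $Y$ is conjugate under $\mathrm{GL}_m(\F)\times\mathrm{GL}_n(\F)$ to
\begin{equation}\label{E:YI}
Y_I=\sum_{i\in I}E_i+\sum_{i\in[k]\setminus I}F_i,\qquad I\subseteq[k],\quad |I|=r .
\end{equation}
The matrices of type $(r,s)$ thus form one orbit, of dimension $k(m+n-k)$.

An operator of square zero on $M$ is exact if and only if its rank is $\frac12\dim M$. So $\X(M)$ is a closed union of orbits. For the same reason we have the following.

\begin{Lemma}\label{L:leading}
Let $D$ be an operator of square zero on a finite-dimensional $\Z$-graded space. If its homogeneous component of lowest degree, or of highest degree, is exact, then so is $D$.
\end{Lemma}

\begin{proof}
The rank of $D$ is at least the rank of that component.
\end{proof}

We shall need one deep result in characteristic zero. It is not used for the modules $K(\nu)$ and $L^\lambda$.

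\begin{Theorem}[Serganova \cite{S}; see also \cite{HW,GHSS}]\label{T:Serganova}
Let $\nu$ be dominant and $k_0=\at_0(\nu)$. Let $\bar\nu$ be the dominant weight of $\gl(m-k_0|n-k_0)$ whose numbers $a_i$, $b_j$ are those of $\nu$ with the $k_0$ coinciding pairs deleted. Setting $y_i=x_i$ for $k_0$ values of $i$ in $\chi_{L(\nu)}$ gives a nonzero integer multiple of $\chi_{K(\bar\nu)}$ in the remaining variables.
\end{Theorem}

\section{Bounds for the rank}\label{S:bounds}

\subsection{Central characters}

For a $\g$-module $M$, let $\Omega=\sum_{i,j}(-1)^{|v_j|}e_{ij}\otimes e_{ji}$ act on $V\otimes M$. This operator commutes with $\g$, and on $V\otimes V$ it is the signed flip. Taking the supertrace over $V$, define
\[
Z_M(u)=1+(\str_V\otimes1)\big((u-\Omega)^{-1}\big)\in\End(M)[[u^{-1}]].
\]
Its coefficients are given by central elements of $U(\g)$ that are integral polynomials in the $e_{ij}$. For a weight $\nu$ and a partition $\lambda$, put
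\[
g_\nu(u)=\frac{\prod_i(u-a_i)}{\prod_j(u-b_j)},\qquad
g_\lambda(u)=\frac{\prod_{\text{beads }x\ge c}(u-x)}{\prod_{\text{gaps }y<c}(u-y)} .
\]
The next lemma is a form of the known formula for Casimir eigenvalues \cite{Sch}. We include a proof in our conventions.

\begin{Lemma}\label{L:casimir}\hfill
\begin{enumerate}
\item[$(i)$] On $L^\lambda$, the series $Z(u)$ acts as $g_\lambda(u)/g_\lambda(u-1)$.
\item[$(ii)$] Over $\Q$ or $\F$, it acts as $g_\nu(u)/g_\nu(u-1)$ on any vector of weight $\nu$ that is killed by all $e_{ij}$ with $i<j$.
\item[$(iii)$] If $\lambda\in\Hk(m|n)$ and $L^\lambda$ has highest weight $\nu$, then $\at_p(\nu)=m-N(\kappa(\lambda))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $V\otimes V\otimes M$, let $s$ be the signed flip of the two copies of $V$. Let $\Omega_1=1\otimes\Omega$, and let $\Omega_2=s\Omega_1s+s$ be the operator $\Omega$ of the module $V\otimes M$. These two operators commute. With $R_i=(u-\Omega_i)^{-1}$, the relation $s(u-\Omega_1)=(u-\Omega_2)s+1$ gives $R_2s=sR_1+R_1R_2$. Therefore
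\[
R_2=sR_1s+R_1sR_1+R_1^2R_2 .
\]
The supertrace over the first copy of $V$ now gives $(1-R_1^2)Z_{V\otimes M}=1\otimes Z_M$. Starting from the trivial module, we find that $Z(u)$ acts on $V^{\otimes d}$ as
\[
\frac{u-c}{u}\prod_{l=1}^d\frac{(u-J_l)^2}{(u-J_l)^2-1},
\]
where the $J_l$ are the Jucys--Murphy elements. On $L^\lambda$ we may replace the $J_l$ by the contents of the nodes of $\lambda$. Now $g_\varnothing(u)/g_\varnothing(u-1)=(u-c)/u$. Adding a node of content $\gamma$ moves a bead from $\gamma-1$ to $\gamma$, and so multiplies $g_\lambda(u)$ by $(u-\gamma)/(u-\gamma+1)$. This proves (i).

By the Poincar\'e--Birkhoff--Witt theorem, each coefficient of $Z(u)$ acts on a vector as in (ii) by a universal integral polynomial in $\nu$. It is enough to check (ii) on a Zariski dense set of weights over $\Q$. We take the highest weights of the $L^\lambda$ with $\lambda\in\Hk(m|n)$ and $\lambda_m\ge n$. For these, the $a_i$ are the beads that are at least $c$ and the $b_j$ are the gaps below $c$. So $g_\nu=g_\lambda$, and (i) applies.

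In (iii), parts (i) and (ii) show that $g_\nu/g_\lambda\in\Q(u)$ has period $1$, so it is constant. Hence $f_\nu(t)=P_t-G_t$, and we use \eqref{E:core} and \eqref{E:atp}.
\end{proof}

\begin{Proposition}\label{P:upper}
Let $M$ be a reduction of $L(\nu)$ or $K(\nu)$. Every element of $\X(M)$ has rank at most $\at_p(\nu)$.
\end{Proposition}

\begin{proof}
Let $Y\in\X(M)$ have rank $k$; we may assume that $Y=Y_I$. Write $V=V'\oplus U$, where $U$ is spanned by the $v_i$ and $v_{m+i}$ with $i\le k$, and $V'$ by the other basis vectors. Then $\gl(V')\cong\gl(m-k|n-k)$ supercommutes with $Y$. So $M'=H(M,Y)$ is a nonzero $\gl(V')$-module, graded by the weights of $\gl(V')$.

Since $Y$ is exact on $U$, it is exact on $U\otimes M$, and $H(V\otimes M,Y)=V'\otimes M'$. On this space, $\Omega$ induces the corresponding operator $\Omega'$ for $\gl(V')$. The map
\[
\str_V\otimes1\colon\End(V)\otimes\End(M)\to\End(M)
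\]
is a chain map for the differential $[Y,-]$, and on homology it induces $\str_{V'}\otimes1$. Therefore $Z_M(u)$ induces $Z_{M'}(u)$.

The modules $L(\nu)$ and $K(\nu)$ are generated by a highest weight vector, so $Z_M(u)$ is the scalar $g_\nu(u)/g_\nu(u-1)$. Let $\nu'$ be a maximal weight of $M'$. By Lemma~\ref{L:casimir}(ii),
\[
g_{\nu'}(u)/g_{\nu'}(u-1)=g_\nu(u)/g_\nu(u-1)\qquad\text{in }\F(u).
\]
Comparing orders at $u=t$ gives $f_{\nu'}(t)-f_{\nu'}(t-1)=f_\nu(t)-f_\nu(t-1)$ for all $t\in\Z/p\Z$. Both $f_\nu$ and $f_{\nu'}$ have sum $m-n$, so they are equal. By \eqref{E:atp}, $m-\at_p(\nu)=\sum_t\max(f_{\nu'}(t),0)\le m-k$.
\end{proof}

\subsection{A criterion in terms of characters}

The key step concerns modules over an exterior algebra. Its proof uses the complex that underlies their rank varieties \cite{AAH}. Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\Z^k$.

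\begin{Lemma}\label{L:exterior}
Let $Q=\bigoplus_{\beta\in\Z^k}Q_\beta$ be a finite-dimensional $\F$-space. Let $E_1,F_1,\dots,E_k,F_k$ be pairwise anticommuting operators on $Q$ of square zero, with $\deg F_i=\varepsilon_i$ and $\deg E_i=-\varepsilon_i$. Suppose that the operator $Y_I$ in \eqref{E:YI} is exact on $Q$ for every $I\subseteq[k]$. Then
\[
h(z)=\sum_\beta(-1)^{|\beta|}\dim Q_\beta\,z^\beta
\]
lies in the ideal of $\Z[z_1^{\pm1},\dots,z_k^{\pm1}]$ generated by $(1-z_1)^2,\dots,(1-z_k)^2$.
\end{Lemma}

\begin{proof}
Let $S=\F[\xi_1,\zeta_1,\dots,\xi_k,\zeta_k]$, with $\deg\xi_i=\varepsilon_i$ and $\deg\zeta_i=-\varepsilon_i$. The operator $D=\sum_i(\xi_iE_i+\zeta_iF_i)$ on $Q\otimes S$ has degree zero and square zero. It interchanges $Q_{\rm even}\otimes S$ and $Q_{\rm odd}\otimes S$, where parity refers to $|\beta|$. Its homology modules $T_{\rm even}$ and $T_{\rm odd}$ are finitely generated graded $S$-modules.

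Consider a point of $\F^{2k}$ at which $(\xi_i,\zeta_i)\ne(0,0)$ for every $i$, and put $I=\{i:\xi_i\ne0\}$. Give $Q_\beta$ the degree $\sum_{i\in I}\beta_i-\sum_{i\notin I}\beta_i$. The lowest component of the specialisation of $D$ at this point is
\[
\sum_{i\in I}\xi_iE_i+\sum_{i\notin I}\zeta_iF_i .
\]
Rescaling the spaces $Q_\beta$ conjugates this operator to $Y_I$, so it is exact. By Lemma~\ref{L:leading}, the specialisation of $D$ is exact. By Nakayama's lemma, so is the localisation of $D$ at this point.

It follows that $T_{\rm even}$ and $T_{\rm odd}$ are killed by a power of the ideal $\prod_i(\xi_i,\zeta_i)$. Each of them therefore has a finite graded filtration in which every factor is killed by one of the ideals $(\xi_i,\zeta_i)$.

For a finitely generated graded $S$-module $T$, put
\[
[T]=\sum_j(-1)^j\ch\Tor^S_j(T,\F)\in\Z[z_1^{\pm1},\dots,z_k^{\pm1}],
\]
where $\ch$ denotes graded dimension. This is additive on short exact sequences, so
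\[
h(z)=[Q_{\rm even}\otimes S]-[Q_{\rm odd}\otimes S]=[T_{\rm even}]-[T_{\rm odd}].
\]
If $T$ is killed by $\xi_i$ and $\zeta_i$, its Koszul complex has the exterior algebra on these two variables as a tensor factor, with zero differential. Then $[T]$ is divisible by $(1-z_i)(1-z_i^{-1})$. The lemma follows.
\end{proof}

\begin{Definition}
Let $0\le l\le k\le\min(m,n)$, and let $\chi$ be a Laurent polynomial in $x$ and $y$. Substitute $x_i=t_i$ and $y_i=t_iz_i$ for $i\le k$, and write $x'$, $y'$ for the remaining variables. Define
\[
\partial_{k,l}\chi=(-1)^l\frac{\partial^l\chi}{\partial z_1\cdots\partial z_l}\bigg|_{z_1=\dots=z_k=1}.
\]
A monomial in $t$, $x'$, $y'$ is \emph{$p$-divisible} if the exponent of every $t_i$ is divisible by $p$.
\end{Definition}

For a monomial $\omega$ in $t$, $x'$, $y'$, let $M_\omega$ be the sum of the weight spaces $M_{(\alpha|\beta)}$ for which $x^\alpha y^\beta$ becomes $\omega$ when all $z_i=1$. It is stable under $E_i$ and $F_i$ for $i\le k$.

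\begin{Proposition}\label{P:criterion}
Let $M$ be a reduction, and let $\omega$ be a $p$-divisible monomial with nonzero coefficient in $\partial_{k,l}\chi_M$. Then $H(M_\omega,Y_I)\ne0$ for some $I\subseteq[k]$. In particular, $\X(M)$ contains a matrix of rank $k$.
\end{Proposition}

\begin{proof}
Grade $M_\omega$ by $(\beta_1,\dots,\beta_k)$. The operator $E_iF_i+F_iE_i=e_{ii}+e_{m+i,m+i}$ acts on it by $\alpha_i+\beta_i$. This is the exponent of $t_i$ in $\omega$, so it is zero in $\F$. All other anticommutators of the $E_i$ and $F_j$ vanish in $\g$.

Suppose that every $Y_I$ is exact on $M_\omega$. Then Lemma~\ref{L:exterior} applies, and up to sign its polynomial $h(z)$ is the coefficient of $\omega$ in $\chi_M$ after the substitution. A derivative of order at most one in each variable, evaluated at $z=1$, kills every multiple of $(1-z_i)^2$. So $\omega$ has coefficient zero in $\partial_{k,l}\chi_M$, a contradiction.
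\end{proof}

\subsection{Derivatives of characters}

It remains to find $p$-divisible monomials. The following lemma rules out cancellation; for the similar phenomenon in minimal border strip tableaux, see \cite{CS}.

\begin{Lemma}\label{L:alternant}
Let $q_1,\dots,q_l$ be distinct integers, and let $q'_1,\dots,q'_l$ be distinct integers, with $q_j\equiv q'_j\pmod p$ for all $j$. Then $\det\big(t_i^{q_j}\big)\det\big(t_i^{-q'_j}\big)$ contains a $p$-divisible monomial.
\end{Lemma}

\begin{proof}
The product equals
\[
\sum_{\pi\in\sym{l}}\sgn(\pi)\sum_{\sigma\in\sym{l}}\prod_jt_{\sigma(j)}^{\,q_j-q'_{\pi(j)}}.
\]
Consider the permutations $\pi$ with $q_j\equiv q'_{\pi(j)}$ for all $j$. By the strict rearrangement inequality in each residue class, exactly one of them, say $\pi_0$, maximises $\sum_j(q_j-q'_{\pi(j)})^2$. No other permutation gives the same multiset of exponents as $\pi_0$. So the monomials coming from $\pi_0$ do not cancel.
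\end{proof}

\begin{Proposition}\label{P:derivative}
Let $\nu$ be dominant, let $k=\at_p(\nu)$, and let $L$ be $K(\nu)$ or $L(\nu)$. Then $\partial_{k,l}\chi_L$ contains a $p$-divisible monomial for some $l\le k$.
\end{Proposition}

\begin{proof}
We treat the Kac modules first, then the modules $L^\lambda$, and then all simple modules. The second case is contained in the third, but its proof avoids Theorem~\ref{T:Serganova}.

\emph{Kac modules.} Write $\Delta$ for the Vandermonde determinant. Weyl's character formula gives
\begin{equation}\label{E:Kac}
\chi_{K(\nu)}=\pm\frac{\prod_{i,j}(x_i-y_j)}{\Delta(x)\Delta(y)}\prod_ix_i^{m-n}\prod_jy_j^{n-m-1}\,\det\big(x_i^{a_h}\big)\det\big(y_j^{-b_h}\big).
\end{equation}
Take $l=k$. For $i\le k$, the factor $x_i-y_i=t_i(1-z_i)$ vanishes at $z_i=1$. So $\partial_{k,k}$ replaces this factor by $t_i$ and sets $z=1$ elsewhere. The remaining factors of the fraction that involve a $t_i$ cancel up to sign. The powers of $t_i$ outside the determinants also cancel, since $1+(m-n)+(n-m-1)=0$.

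Now expand both determinants along their first $k$ rows. We obtain
\[
\partial_{k,k}\chi_{K(\nu)}=\sum_{B,B'}\pm\det\big(t_i^{a_h}\big)_{h\in B}\det\big(t_i^{-b_h}\big)_{h\in B'}\;\chi_{B,B'}(x',y').
\]
Here $B\subseteq[m]$ and $B'\subseteq[n]$ run over the subsets of size $k$, and $\chi_{B,B'}$ is the expression \eqref{E:Kac} for $\gl(m-k|n-k)$ formed from the $a_h$ with $h\notin B$ and the $b_h$ with $h\notin B'$. The $\chi_{B,B'}$ are linearly independent, being a fixed nonzero function times distinct products of alternants. Since $k=\at_p(\nu)$, we can choose $B$ and $B'$ whose entries are congruent in pairs. Lemma~\ref{L:alternant} completes this case.

\emph{The modules $L^\lambda$.} After the substitution, $\pw_h$ becomes $\pw_h(x'/y')+\sum_{i\le k}t_i^h(1-z_i^h)$. With $\pw_h^\perp=h\,\partial/\partial\pw_h$, the chain rule gives, for all $l\le k\le\min(m,n)$,
\begin{equation}\label{E:MN}
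\partial_{k,l}\,s_\lambda(x/y)=\sum_{\eta_1,\dots,\eta_l\ge1}t_1^{\eta_1}\cdots t_l^{\eta_l}\,\big(\pw_{\eta_1}^\perp\cdots\pw_{\eta_l}^\perp s_\lambda\big)(x'/y').
\end{equation}
We use the Murnaghan--Nakayama rule in the following form. Identify $s_\lambda$ with the wedge product of symbols indexed by the beads of $\lambda$, in decreasing order. Then $\pw_h^\perp$ is the sum over all ways of lowering one index by $h$.

By Lemma~\ref{L:casimir}(iii), $N(\kappa(\lambda))=m-k$. Put $l=N(\lambda)-(m-k)$, which is at most $k$ by \eqref{E:hook}. By \eqref{E:core}, there are distinct beads $q_1,\dots,q_l\ge c$ and distinct gaps $q'_1,\dots,q'_l<c$ with $q_j\equiv q'_j\pmod p$. Moving these beads to these gaps gives a partition $\mu$ with $N(\mu)=m-k$, so $\mu\in\Hk(m-k|n-k)$.

In any sequence of $l$ moves from $\lambda$ to $\mu$, each $q_j$ must be vacated and each $q'_j$ filled. So each move takes one of the $q_j$ to one of the $q'_j$, and these may be used in any order. The coefficient of $s_\mu(x'/y')$ in \eqref{E:MN} is therefore $\pm\det(t_i^{q_j})\det(t_i^{-q'_j})$. The nonzero hook Schur functions in $x'$, $y'$ are linearly independent, so Lemma~\ref{L:alternant} applies again.

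\emph{All simple modules.} Let $k_0$ and $\bar\nu$ be as in Theorem~\ref{T:Serganova}, and take $l=k-k_0$. Since $f_{\bar\nu}=f_\nu$, we have $\at_p(\bar\nu)=l$. Setting $z_{l+1}=\dots=z_k=1$ first, we see that $\partial_{k,l}\chi_{L(\nu)}$ is a nonzero multiple of $\partial_{l,l}\chi_{K(\bar\nu)}$, in which $t_{l+1},\dots,t_k$ do not appear. The first case now gives the result.
\end{proof}

\section{The varieties}\label{S:varieties}

\subsection{Main results}

\begin{Theorem}\label{T:rank}
Let $\nu$ be a dominant weight, and let $M$ be the reduction modulo $p$ of any admissible lattice in $L(\nu)$ or $K(\nu)$. Then the largest rank of an element of $\X(M)$ is $k=\at_p(\nu)$, and
\[
\dim\X(M)=k(m+n-k).
\]
If $L(\nu)=L^\lambda$, then $k$ is the largest integer such that the $p$-core of $\lambda$ lies in $\Hk(m-k|n-k)$. This applies in particular to $\F\otimes H^\lambda_\Z$ and to $W^\lambda_\F$.
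\end{Theorem}

\begin{proof}
The supercharacter of $M$ does not depend on the lattice. So rank $k$ occurs by Propositions~\ref{P:criterion} and~\ref{P:derivative}, and no larger rank occurs by Proposition~\ref{P:upper}. The dimension follows because $\X(M)$ is a finite union of orbits and $k(m+n-k)$ increases with $k$ for $k\le\min(m,n)$. The description of $k$ for $L^\lambda$ is Lemma~\ref{L:casimir}(iii) together with \eqref{E:hook}.
\end{proof}

For two families of lattices, we can say exactly which orbits occur.

\begin{Theorem}\label{T:variety}
Let $Y$ be an odd matrix of square zero and of type $(r,s)$.
\begin{enumerate}
\item[$(i)$] For any partition $\lambda$, we have $H(W^\lambda_\F,Y)\ne0$ if and only if
\[
\lambda\in\Hk(m-s|n-s)\qquad\text{and}\qquad\kappa(\lambda)\in\Hk(m-r-s|n-r-s).
\]
\item[$(ii)$] Let $M$ be the reduction of the lattice $\Lambda(\g_{-1})\otimes L_\Z$ in $K(\nu)$, where $L_\Z$ is any admissible lattice in $L_{\rm ev}(\nu)$. Then $H(M,Y)\ne0$ if and only if $s=0$ and $r\le\at_p(\nu)$.
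\end{enumerate}
\end{Theorem}

\begin{proof}
Grade the modules by $|\beta|$. Then $Y_-$ is the component of $Y$ of highest degree.

For part (i), write $(r,s)\in\X(m|n)$ to mean that the matrices of type $(r,s)$ have nonzero homology on $W^\lambda_\F(m|n)$. Take $Y=Y_I$, and apply Lemma~\ref{L:Weyl} with $J=[r+s]\setminus I$. The decomposition $W'\oplus W''$ is stable under $Y$. On $W''$ the operator $Y_-$ is exact, hence so is $Y$ by Lemma~\ref{L:leading}. On $W'$ we have $Y=Y_+$. Therefore
\begin{equation}\label{E:reduce}
(r,s)\in\X(m|n)\iff(r,0)\in\X(m-s|n-s).
\end{equation}
So it suffices to treat $s=0$. We may assume that $\lambda\in\Hk(m|n)$, as otherwise the module is zero.

Let $k$ be as in Theorem~\ref{T:rank}. That theorem excludes $r>k$, and gives a type $(r_0,s_0)\in\X(m|n)$ with $r_0+s_0=k$. By \eqref{E:reduce}, $(r_0,0)\in\X(m-s_0|n-s_0)$. Now take $J=[k]\setminus[r_0]$ in Lemma~\ref{L:Weyl}. The summand $W'$ is a direct summand of $W^\lambda_\F(m|n)$ as a complex for $E_1+\dots+E_k$, and on it this operator acts as $E_1+\dots+E_{r_0}$. Hence $(k,0)\in\X(m|n)$. The variety is closed, so $(r,0)\in\X(m|n)$ for all $r\le k$. This proves part (i).

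In part (ii), $M$ is free over $\Lambda(\g_{-1})$. If $s>0$, then $Y_-$ is exact, and hence so is $Y$. The matrices of largest rank given by Theorem~\ref{T:rank} thus have type $(\at_p(\nu),0)$. Closedness gives the smaller values of $r$.
\end{proof}

When $L_\Z$ is the Weyl lattice, the module in (ii) is the Weyl supermodule of $\mathrm{GL}(m|n)$ with highest weight $\nu$. The induced supermodule $H^0(\nu)$ is its contravariant dual, so the variety of $H^0(\nu)$ is obtained by interchanging $r$ and $s$.

\subsection{Consequences and examples}

Let $m=n$. Up to conventions for labelling, the Schur--de Rham complex of \cite{C} on $\F^m$ is $W^\lambda_\F(m|m)$ with the differential $E=E_1+\dots+E_m$. For $\lambda=(1^d)$ it is the degree $d$ part of the algebraic de Rham complex of $\F^m$. It splits according to the \emph{multidegree} $\eta=\alpha+\beta$.

\begin{Corollary}\label{C:deRham}
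The Schur--de Rham complex of $\lambda$ on $\F^m$ has nonzero cohomology if and only if the $p$-core of $\lambda$ is empty and the Durfee size of $\lambda$ is at most $m$.

Moreover, let $\eta$ be a composition of $|\lambda|$ into $m$ positive multiples of $p$. If the ordinary character $\chi^\lambda$ is nonzero at cycle type $\eta$, then the cohomology is nonzero in multidegree $\eta$.
\end{Corollary}

\begin{proof}
The first statement is Theorem~\ref{T:variety}(i) with $(r,s)=(m,0)$. For the second, \eqref{E:MN} shows that $t^\eta$ has coefficient $\chi^\lambda(\eta)$ in $\partial_{m,m}s_\lambda(x/y)$. By Proposition~\ref{P:criterion}, some $Y_I$ has homology in multidegree $\eta$. All parts of $\eta$ are positive, so Lemmas~\ref{L:Weyl} and~\ref{L:leading} show that $Y_I$ is exact there unless $I=[m]$. Thus $Y_I=E$.
\end{proof}

For odd $p$, Drupieski and Kujawa \cite{DK2} prove that the cohomological support variety of a finite-dimensional $\g$-module $M\ne0$ is homeomorphic to $\X(M)$. They also prove that $M$ has finite projective dimension over $U(\g)$ exactly when $\X(M)=\{0\}$. Theorem~\ref{T:rank} therefore gives the following.

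\begin{Corollary}
Let $p$ be odd. A reduction of $L(\nu)$ or $K(\nu)$ has finite projective dimension over $U(\g)$ if and only if $\at_p(\nu)=0$. For $m,n\ge1$ and $\lambda\in\Hk(m|n)$, a reduction of $L^\lambda$ has finite projective dimension if and only if $\kappa(\lambda)\notin\Hk(m-1|n-1)$.
\end{Corollary}

\begin{Example}
Let $\ell$ be an odd prime and $\lambda=(\ell,2,1^{\ell-2})$, as in \cite[Example~4.2]{LT}. Take $m=n=2$. The non-negative beads are $\ell-1$ and $0$, and the negative gaps are $-1$ and $-\ell$. In characteristic zero the module $L^\lambda$ is typical, so its variety is $\{0\}$. For any reduction modulo $p$, the largest rank is $2$ if $p=\ell$, is $1$ if $p$ divides $2\ell-1$, and is $0$ otherwise.
\end{Example}

The next example shows that only the rank, and not the variety, is independent of the lattice.

\begin{Example}
Let $m=n=1$ and $\lambda=(1^p)$, and identify $H^\lambda_\Z$ with the lattice of antisymmetric tensors in $V^{\otimes p}$. It has the basis $w_0=v_2^{\otimes p}$ and $w_1=E_1w_0$, with $F_1w_1=pw_0$. So the variety of $\F\otimes H^\lambda_\Z$ is the line $\g_{-1}$. The sublattice $W^\lambda_\Z$ has the basis $u_0=p!\,w_0$ and $u_1=(p-1)!\,w_1$, with $F_1u_1=u_0$ and $E_1u_0=pu_1$. So the variety of $W^\lambda_\F$ is the line $\g_1$.
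\end{Example}

\begin{Remark}
The proofs of Propositions~\ref{P:upper} and~\ref{P:criterion} do not need the module to lift to characteristic zero. The first uses only that $Z(u)$ acts by the stated scalar, and the second uses only the supercharacter. To extend Theorem~\ref{T:rank} to all simple $\mathrm{GL}(m|n)$-supermodules in characteristic $p$, it would thus be enough to prove Proposition~\ref{P:derivative} for their supercharacters. We have not been able to do this.
\end{Remark}

\end{document}
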